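\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand\q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\z{\mathbb Z}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\ka{\kappa}
\newcommand\si{\sigma}
\newcommand\Si{\Sigma}
\newcommand\eps{\epsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ti{\tilde}
\newcommand\inv{^{-1}}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\ft{\mathfrak t}
\newcommand\SU[1]{\text{SU}(#1)}
\newcommand\SO[1]{\text{SO}(#1)}
\newcommand\PU[1]{\text{PU}(#1)}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Int{Int}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Lie{Lie}

\begin{document}

\title{On the cohomological conditions that force the existence of
representations in compact Lie groups}
\author{Claude}
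\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a finite, connected $2$-complex and $G$ a compact, connected Lie
group. We determine, for all $G$ and all values of $b_2(X)$, exactly when the
rational cohomology ring of $X$ guarantees a representation $\pi_1(X)\to G$ of
given topological type with given values on homologically independent loops.
In particular, Fr\o yshov's theorem for $b_2(X)=1$ extends from $\SO3$ to every
$G$, and the values that can always be prescribed are precisely those contained
in a common maximal torus. For $G=\SO3$ arbitrary values can be prescribed if
Fr\o yshov's intersection number is not divisible by $12$, and every non-zero
multiple of $12$ occurs in a counterexample.
\end{abstract}

\section{Introduction}

This paper is concerned with the following problem. Given a finite, connected
$2$-complex $X$, a compact, connected Lie group $G$, elements
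$\ga_1,\dots,\ga_m\in\pi_1(X)$, a tuple $t\in G^m$, and a class
$\varpi\in H^2(X;\pi_1G)$, is there a homomorphism $\phi:\pi_1(X)\to G$ with
\begin{equation}\label{eqn:problem}
\phi(\ga_i)=t_i\quad(i=1,\dots,m),\qquad o(\phi)=\varpi\,?
\end{equation}
Here $m\ge0$, and $o(\phi)$ is the obstruction class of the flat bundle defined
by $\phi$. It is always a torsion class, and for $G=\SO3$ it is the second
Stiefel--Whitney class.

Homology has integral coefficients when none are indicated. We write $\bar\ga$
for the image of $\ga\in\pi_1(X)$ in $H_1(X;\q)$, and
\[\mu:H_2(X)\to\Lambda^2H_1(X;\q)\]
for the dual of the cup product. A tuple $t\in G^m$ is called {\em toral} if its
entries lie in one maximal torus.

Fr\o yshov \cite{Froyshov} proved two existence theorems. The first says that if
$b_2(X)=0$ and the $\bar\ga_i$ are linearly independent, then the values
$\phi(\ga_i)$ can be prescribed arbitrarily, in any $G$. The second concerns the
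case when $H_2(X)$ is infinite cyclic with a generator $\si$ satisfying
\begin{equation}\label{eqn:cup}
\mu(\si)\wedge\bar\ga_1\wedge\dots\wedge\bar\ga_m\neq0.
\end{equation}
It solves \eqref{eqn:problem} for $G=\SO3$, $t=(1,\dots,1)$, and
$\la\varpi,\si\ra\ne0$. We begin by extending this to all groups.

\begin{thm}\label{thm:exist}
If $b_2(X)=1$ and \eqref{eqn:cup} holds, then \eqref{eqn:problem} has a solution
for every compact, connected Lie group $G$, every toral $t\in G^m$, and every
torsion class $\varpi$.
\end{thm}

One would like to allow arbitrary $t$, as in the case $b_2=0$, and to have an
analogue for $b_2\ge2$. Our main theorem settles both questions.

Fix $G$. By a {\em marked complex} we mean a triple $(X,\ga,\varpi)$ as above in
which $\bar\ga_1,\dots,\bar\ga_m$ are linearly independent and $\varpi$ is a
torsion class. It {\em realizes} $t$ if \eqref{eqn:problem} has a solution. Two
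marked complexes are {\em similar} if there are isomorphisms
\[H_1(X;\q)\approx H_1(X';\q),\qquad H_2(X)\approx H_2(X')\]
which match the maps $\mu$, the classes $\bar\ga_i$, and the homomorphisms
$H_2\to\pi_1G$ defined by $\varpi$ and $\varpi'$.

\begin{thm}\label{thm:main}
Let $G$ be a compact, connected Lie group, $(X,\ga,\varpi)$ a marked complex, and
$t\in G^m$. Then every marked complex similar to $(X,\ga,\varpi)$ realizes $t$ if
and only if one of the following holds:
\begin{description}
\item[(i)] $b_2(X)=0$;
\item[(ii)] $t$ is toral and $\varpi$ vanishes on $H_2(X)$;
\item[(iii)] $t$ is toral, $b_2(X)=1$, and \eqref{eqn:cup} is satisfied.
\end{description}
\end{thm}

In case (ii) there is a solution with values in a torus. Apart from this case,
Theorem~\ref{thm:exist} is therefore the strongest existence theorem with $b_2>0$
whose hypotheses depend only on the similarity class. It fails for each individual
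non-toral $t$, even when the $t_i$ commute. When $b_2\ge2$, no condition on the
rational cup product ensures a flat bundle whose obstruction class is non-zero on
$H_2(X)$. The counterexamples depend on $G$ and $t$.

Integral cohomology carries more information, and in the setting of Fr\o yshov's
theorem we can say what it gives. If $b_2(X)=1$ and $m=b_1(X)-2$, set
\[\ka:=|\text{Tors}\,H_1(X)|\cdot
|\det(\mu(\si)\wedge\bar\ga_1\wedge\dots\wedge\bar\ga_m)|,\]
where the determinant refers to the lattice $H_1(X)/\text{Tors}$.

\begin{thm}\label{thm:twelve}
Let $G=\SO3$.
\begin{description}
\item[(i)] A marked complex with $b_2=1$, $b_1=m+2$, and $12\nmid\ka$ realizes
every $t\in\SO3^m$.
\item[(ii)] Let $t\in\SO3^m$ generate a dense subgroup. Then every positive
multiple of $12$ is the invariant $\ka$ of a marked complex with $b_2=1$,
$b_1=m+2$ for which no homomorphism $\phi$ satisfies $\phi(\ga_i)=t_i$ for all
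$i$.
\end{description}
\end{thm}

We do not determine the corresponding divisibility conditions for other groups.

The existence results apply to compact, connected $3$-manifolds with non-empty
boundary, since these have $2$-dimensional spines. For the exterior of a
two-component link in a homology sphere, $\mu$ is given by the linking number
\cite{Froyshov}. If this is non-zero and $G$ is semisimple, then by
Theorem~\ref{thm:exist} every principal $G$-bundle over the exterior has a flat
connection. Such connections are counted by the invariants of Harper--Saveliev
\cite{HS} for $\SO3$ and of Boden--Harper \cite{BH} for $\PU N$.

We mention some further related work. The case $b_2=0$ rests on the degree formula
of Gerstenhaber--Rothaus \cite{GR}; see Cappell--Miller \cite{CM} for results of
this kind on $3$-manifolds. Elkasapy--Thom \cite{ET} showed that a two-variable
word outside the second derived subgroup is surjective on $\SU N$ when $N$ has no
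small prime factors. Klyachko--Thom \cite{KT} solved a single equation in two
unknowns with arbitrary constants in $\SU p$, for primes $p$ not dividing $\ka$.
They also pointed out the relevance of the homotopy class of the commutator map of
$\SU2$, which is the source of the number $12$ in Theorem~\ref{thm:twelve}.

Section~\ref{sec:pres} translates the problem into a system of equations.
Theorem~\ref{thm:exist} is proved in Section~\ref{sec:loc} by adapting to general
words the method by which Alekseev--Meinrenken--Woodward \cite{AMW1,AMW2} compute
Duistermaat--Heckman measures. The next three sections contain the construction of
the counterexamples for Theorem~\ref{thm:main}, in which solutions are removed for
one simple group at a time. Section~\ref{sec:approx} shows that homotopies
supported on representations with dense image can be approximated by changes of
the relators. In Section~\ref{sec:bordism} we find the required homotopy: the
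Hatcher--Quinn obstruction \cite{HQ} to its existence has finite order, and it is
killed by adjoining torsion to the group. The induction is carried out in
Section~\ref{sec:proof-main}, and Theorem~\ref{thm:twelve} is proved in
Section~\ref{sec:proof-twelve}.

\section{Presentations and the obstruction class}
\label{sec:pres}

Let $F$ be the free group on $c_1,\dots,c_m,y_1,\dots,y_n$, and set $F':=[F,F]$,
$F'':=[F',F']$. The image of $v\in F$ in the abelianization $\z^{m+n}$ is denoted
$\bar v$. There is a homomorphism
\[\lambda:F'\to\Lambda^2\z^{m+n},\qquad
\prod_l[a_l,b_l]\mapsto\sum_l\bar a_l\wedge\bar b_l,\]
and it vanishes on $F''$.

By a {\em system} we mean a list of relators $w_1,\dots,w_k\in F'$ and
$v_1,\dots,v_s\in F$ such that
$\bar v_1,\dots,\bar v_s,\bar c_1,\dots,\bar c_m$ are linearly independent. Let
$X$ be its presentation complex and $\ga_i$ the class of $c_i$. Then $H_1(X;\q)$ is
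the quotient of $\q^{m+n}$ by the span of the $\bar v_j$. The $2$-cells attached
along the $w_i$ form a basis $\si_1,\dots,\si_k$ of $H_2(X)$, and $\mu(\si_i)$ is
the image of $\lambda(w_i)$; see \cite[Sections 6 and 7]{Froyshov}. Up to homotopy
equivalence every marked complex arises in this way. Indeed, one collapses a
maximal tree, introduces a generator and a relator for each $\ga_i$, and slides
the $2$-cells over one another.

Write the universal cover of $G$ as $\ti G=G_0\times\R^a$, where $G_0$ is compact
and simply connected, and regard $\pi_1G$ as a central subgroup. If
$\psi:F\to\ti G$ lifts $\phi$, then the values of $\psi$ on the relators form a
cellular cocycle representing $o(\phi)$. To solve \eqref{eqn:problem} it therefore
suffices to find $\psi$ with
\begin{equation}\label{eqn:lifted}
\psi(w_i)=z_i,\qquad\psi(v_j)=z_j',\qquad\psi(c_i)=\ti t_i,
\end{equation}
where $(z,z')$ represents $\varpi$ and $\ti t_i$ is a lift of $t_i$. The elements
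$z_i=\la\varpi,\si_i\ra$ have finite order, so they lie in $G_0$. Hence the
$\R^a$-component of \eqref{eqn:lifted} can be solved by linear algebra, and only
the $G_0$-component remains. If $t$ is toral, then all right hand sides of that
component lie in one maximal torus $T\subset G_0$.

\begin{lemma}\label{lemma:easy}
In cases (i) and (ii) of Theorem~\ref{thm:main} the marked complex realizes $t$.
\end{lemma}

\begin{proof}
Extend the $v_j$ and $c_i$ to a list of $m+n$ words with linearly independent
abelianizations. By \cite{GR}, for any compact, connected Lie group $K$ these words
define a map $K^{m+n}\to K^{m+n}$ of non-zero degree, hence a surjection. In case
(i) there are no relators $w_i$, and we take $K=G_0$. In case (ii) all $z_i=1$, and
we take $K=T$.
\end{proof}

\section{Representations and localization}
\label{sec:loc}

In this section $G$ is compact and simply connected, with maximal torus $T$ of
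dimension $\ell$ and Weyl group $W$. Let $F_n$ be the free group of rank $n\ge2$.
We use the same symbol for a word and for the map $G^n\to G$ it defines.

\begin{thm}\label{thm:explicit}
Let $w\in[F_n,F_n]$ and $v_1,\dots,v_{n-2}\in F_n$ satisfy
\[\ka:=\det(\lambda(w)\wedge\bar v_1\wedge\dots\wedge\bar v_{n-2})\ne0.\]
Then the image of $f:=(w,v_1,\dots,v_{n-2}):G^n\to G^{n-1}$ contains $T^{n-1}$.
\end{thm}

\begin{proof}
We construct a distribution on $T$ whose support is controlled by the image of
$f$, and then compute its Fourier coefficients.

Fix an invariant inner product on $\fg$. The torus $T$ acts by conjugation. For
$u\in\ft$ let $\iota_u$ be contraction with the vector field generated by
$\exp(-su)$, and let $d_u=d-\iota_u$ act on $T$-invariant forms. We extend
$\iota_u$ complex linearly in $u$. In terms of the Maurer--Cartan forms
$\theta^L,\theta^R$ set
\[\eta_u:=\tfrac1{12}\la\theta^L,[\theta^L,\theta^L]\ra
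-\tfrac12\la\theta^L+\theta^R,u\ra,\qquad
\beta:=\tfrac12\la\text{pr}_1^*\theta^L,\text{pr}_2^*\theta^R\ra.\]
The form $\eta_u$ is $d_u$-closed and changes sign under inversion. Its pull-back
under the multiplication $G\times G\to G$ is
$\text{pr}_1^*\eta_u+\text{pr}_2^*\eta_u-d_u\beta$; see \cite{AMM}.

Spell out $w=\prod_l[a_l,b_l]$ as a product $x_1\cdots x_J$ of generators and their
inverses, and let $\omega:=\sum_j(x_1\cdots x_{j-1},x_j)^*\beta$. Since
$\bar w=0$, we have $w^*\eta_u=-d_u\omega$. If $\theta$ is the Maurer--Cartan form
of $T$, then
\begin{equation}\label{eqn:omegaT}
\omega|_{T^n}=\tfrac12\sum_{i<j}\la x_i^*\theta,x_j^*\theta\ra
=\sum_l\la a_l^*\theta,b_l^*\theta\ra.
\end{equation}

Let $O$ be the tubular neighbourhood of $T$ consisting of the elements $h\exp\xi$
with $h\in T$ and $\xi$ in a small ball in $\ft^\perp$. Let $\rho:O\to T$ be the
projection. The $1$-form part of $\eta_u$ vanishes along the curves
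$s\mapsto h\exp s\xi$. The homotopy formula therefore gives a $2$-form $\zeta$ on
$O$, independent of $u$, invariant under the normalizer of $T$, and zero on $T$,
such that
\[\eta_u|_O=-\la\rho^*\theta,u\ra+d_u\zeta.\]
On $w\inv O$ the $2$-form $\Omega:=\omega+w^*\zeta$ then satisfies
$d_u\Omega=\la(\rho w)^*\theta,u\ra$. Denote the characters of $T$ by $e^\nu$,
where $\nu\in\ft$ and $de^\nu=i\la\nu,\theta\ra e^\nu$. It follows that
$(\rho w)^*e^\nu\cdot\exp\Omega$ is $d_u$-closed for $u=-i\nu$.

Given $t\in T^{n-2}$, let $\Theta(u)$ be a $T$-equivariant Thom form of
$T\times\{t\}$ in $O\times G^{n-2}$. It is polynomial in $u$, and its support is a
compact set $K$ which can be taken arbitrarily close to $T\times\{t\}$. Set
\[I(\nu):=\int_{G^n}(\rho w)^*e^\nu\cdot\exp\Omega\wedge f^*\Theta(-i\nu).\]
Interpreting polynomials in $\nu$ as differential operators, we see that
$I(\nu)=\la D,e^\nu\ra$ for a distribution $D$ on $T$ with
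\begin{equation}\label{eqn:support}
\text{supp}\,D\subset\rho w(f\inv K).
\end{equation}

By Stokes' theorem $I(\nu)$ depends only on the class of $\Theta$ in compactly
supported equivariant cohomology. Since $T^{n-2}$ is connected, $D$ is independent
of both $\Theta$ and $t$. A representative of $s\in W$ preserves the orientation of
$G$ and multiplies that of $\fg/\ft$ by $\det s$. Hence
$I(s\nu)=\det(s)I(\nu)$.

For regular $\nu$ the vector field of $\nu$ on $G^n$ has zero set $T^n$, and we
apply the localization formula \cite[Theorem~7.13]{BGV}. Let $e(u)$ be the
equivariant Euler class of $\fg/\ft$, a non-zero multiple of
$\prod_{\alpha>0}\la\alpha,u\ra$. The normal bundle of $T^n$ has Euler class
$e(u)^n$. The restriction of $\Theta$ to $T\times T^{n-2}$ is cohomologous to
$e(u)^{n-1}$ times an invariant volume form $\text{vol}$ of $T^{n-2}$. As $w=1$ on
$T^n$, we obtain
\[I(\nu)=\frac{C_1}{\prod_{\alpha>0}\la\alpha,\nu\ra}
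\int_{T^n}\exp\omega\wedge(v_1,\dots,v_{n-2})^*\text{vol}
=\frac{C_2\,\ka^\ell}{\prod_{\alpha>0}\la\alpha,\nu\ra},\]
with non-zero constants $C_1,C_2$. For the second equality, use an orthonormal
basis of $\ft$ to write $\ft^n$ as a sum of $\ell$ copies of $\R^n$. By
\eqref{eqn:omegaT} the top degree part of the integrand is, up to a non-zero
constant, the product over these copies of
$\lambda(w)\wedge\bar v_1\wedge\dots\wedge\bar v_{n-2}$.

Let $\Delta$ be the Weyl denominator. Then $\Delta D$ is $W$-invariant, and Weyl's
character and dimension formulas give
\[\la\Delta D,\chi\ra=C_3/\chi(1)\]
for every irreducible character $\chi$ of $G$, where $C_3\ne0$. On the other hand
$\int_{G^2}\chi([a,b])\,da\,db=1/\chi(1)$. Thus $\Delta D/C_3$ is the $W$-invariant
measure on $T$ describing the distribution of the conjugacy class of $[a,b]$. By
Got\^o's theorem \cite{Goto} every element of $G$ is a commutator, so this measure
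has full support. Hence $\text{supp}\,D=T$. Letting $K$ shrink to $T\times\{t\}$ in
\eqref{eqn:support}, we conclude by compactness that the image of $f$ contains
$T\times\{t\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Represent $X$ by a system with $k=1$. Condition \eqref{eqn:cup} says that the wedge
product of $\lambda(w_1)$ with all the $\bar v_j$ and $\bar c_i$ is non-zero.
Adding suitable generators to this list of words, we get a non-zero element of top
degree. Theorem~\ref{thm:explicit} for $G_0$ now solves \eqref{eqn:lifted}.
\end{proof}

\section{Approximation by words}
\label{sec:approx}

From now on $H$ denotes a compact, connected Lie group with trivial centre and
simple Lie algebra $\fh$. By a {\em pair} $(H,\tau)$ we mean such a group together
with a tuple $\tau\in H^m$. Let $\Ga$ be the compact group of automorphisms of $H$
that fix $\tau$. Each $y\in H^n$ defines a homomorphism $F\to H$, $u\mapsto u(y)$,
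which sends $c_i$ to $\tau_i$. Let $U\subset H^n$ be the set of those $y$ for which
this homomorphism has dense image. Clearly $\Ga$ acts freely on $U$.

We use the metric $\|\Ad g-\Ad g'\|$ on $H$, with the operator norm defined by the
Killing form. It is invariant under translations and automorphisms. Writing $|g|$
for the distance from $g$ to $1$, we have $|g|\le2$ and $|[g,g']|\le2|g||g'|$.
Recall that $\Ad H$ spans $\End\fh$, by Burnside's theorem. Recall also that the
Lie algebra of a compact group has only finitely many conjugacy classes of
semisimple subalgebras \cite{Richardson}.

\begin{lemma}\label{lemma:jordan}
There is an integer $M\ge1$ such that, for every proper closed subgroup
$K\subset H$, the $M$'th powers of the elements of $K$ lie in a proper, closed,
connected subgroup of $H$. The set $U$ is open.
\end{lemma}

\begin{proof}
It suffices to find a proper, closed, connected subgroup $L$ such that $K\cap L$
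has bounded index in $K$. If $K$ is finite, it has an abelian subgroup of bounded
index by Jordan's theorem. That subgroup normalizes a maximal torus \cite{BS},
which we take as $L$. If the identity component $K^0$ is a non-trivial torus, let
$L$ be its centralizer. This is normalized by $K$, and its index in its normalizer
is at most the order of the Weyl group. Otherwise $K$ normalizes the non-zero
semisimple algebra $[\Lie K,\Lie K]$, and we let $L$ be the identity component of
the normalizer.

It follows that $y\in U$ if and only if the operators $\Ad u(y)^M$, $u\in F$, span
$\End\fh$. This is an open condition.
\end{proof}

The next lemma is an analogue of the Maurer--Rhodes theorem \cite{MR} for finite
simple groups.

\begin{lemma}\label{lemma:constants}
For any continuous $\xi:H^j\to\fh$ the map $\exp\xi$ is a uniform limit of word
maps with constants from $H$.
\end{lemma}

\begin{proof}
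Consider the set of all $\xi$ such that $\exp s\xi$ is such a limit for every real
$s$. By the Lie product formula it is a closed linear subspace. It contains the
constant maps, and it is stable under $\Ad h$ for $h\in H$ and under $\Ad z_i$,
where $z_1,\dots,z_j$ are the variables. Since $\Ad H$ spans $\End\fh$, it is
stable under multiplication by the matrix entries of the $\Ad z_i$. These separate
the points of $H^j$, so the Stone--Weierstrass theorem applies.
\end{proof}

To dispense with the constants we use the contraction by iterated commutators
familiar from Thom's construction of almost laws \cite{Thom}. Uniform limits of
word maps on unitary groups are also studied in \cite[Section~6]{Positive}.

\begin{prop}\label{prop:approx}
Let $(H_j,\tau_j)$ be finitely many pairs, none isomorphic to $(H,\tau)$, with
$\dim H_j\le\dim H$. Let $\xi:H^n\to\fh$ be continuous and $\Ga$-equivariant, with
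compact support in $U$. Then for every $\eps>0$ there is a word $u\in F''$ which is
within $\eps$ of $\exp\xi$ on $H^n$ and within $\eps$ of $1$ on each $H_j^n$.
\end{prop}

\begin{proof}
Let $Y$ be the disjoint union of $H^n$ and the $H_j^n$, with $\Ga$ acting trivially
on the latter. Choose $h,h'\in H$ and $c>0$ such that $|h|>c$ and $|[h,h']|>c$. Set
$\beta(z):=\min(|z|/c,1)$ for $z\in H$.

By an {\em operation} we mean an element $\Phi$ of the normal closure of the
variables $z_i$ in $F*\la z_1,\dots,z_j\ra$. It can be evaluated at any $y\in Y$
and any $z_i$ in the corresponding group, and
$|\Phi(y;z)|\le\text{const}\cdot\max|z_i|$. Let $b\in U$, and let
$\zeta:H^j\to\fh$ be continuous with $\zeta(1)=0$. Then $\exp\zeta$ is a uniform
limit of maps $\Phi(b;\cdot)$. To see this, apply Lemma~\ref{lemma:constants},
approximate the constants by values at $b$ of elements of $F$, and replace the
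resulting word $\Phi(z)$ by $\Phi(z)\Phi(1)\inv$.

\medskip
{\em Claim. Every $b\in U$ has an invariant open neighbourhood $O\subset U$ with
the following property. If $B\subset O$ and $C\subset Y$ are disjoint, compact, and
invariant, and $\delta>0$, then some $u\in F''$ satisfies $|u|>c$ on $B$ and
$|u|<\delta$ on $C$.}
\medskip

Choose operations $\Phi(z_1,z_2)$ and $\Phi'(z)$ which at $b$ are close to
\[\exp\big(\max(\beta(z_1),\beta(z_2))\log h\big)\quad\text{and}\quad
\exp\big(\beta(z)\log h'\big).\]
Set $\Psi(z_1,z_2):=[\Phi(z_1,z_1),\Phi'(z_2)]$. For all $y$ in an invariant open
neighbourhood $O$ of $b$ we then have
\[\max|z_i|\ge c\ \Rightarrow\ |\Phi(y;z)|>c,\qquad
\min|z_i|\ge c\ \Rightarrow\ |\Psi(y;z)|>c.\]
Moreover there is a constant $L$ such that, for all $y\in Y$,
\[|\Phi(y;z)|\le L\max|z_i|,\qquad|\Psi(y;z)|\le L|z_1||z_2|.\]

Call arbitrary sets $B\subset O$, $C\subset Y$ {\em separated} if a word as in the
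claim exists for every $\delta$. It is enough to have one $u\in F$ with $|u|>c$ on
$B$ and $|u|<1/(2L)$ on $C$. Indeed, we can iterate $u\mapsto\Psi(u,u)$, and from
the second step on the words lie in $F''$. Using $\Phi$ we see that being separated
is preserved under finite unions in the variable $B$. Using $\Psi$ we see the same
for $C$. By compactness it remains to consider $b'\in O$ and
$y\in Y\setminus\Ga b'$, and to find $u$ with $|u(b')|>c$ and $|u(y)|<1/(2L)$.

The closure of $\{(u(b'),u(y)):u\in F\}$ is a group projecting onto $H$, so it
meets $H\times1$ in a closed normal subgroup. If this were trivial, the closure
would be the graph of a surjection onto $H$ from a closed subgroup of $H$ or $H_j$.
By dimension, that subgroup would be the whole group and the surjection would be an
isomorphism of pairs taking $y$ to $b'$. This has been excluded. Hence the closure
contains $(h,1)$, and the claim follows.

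Now let $N$ be a large integer. For each $b\in U$ choose an operation $\Xi_b(z)$
and an invariant neighbourhood $O_b$, as in the claim, such that $\Xi_b(y;z)$ is
within $N^{-2}$ of $\exp(\beta(z)\xi(y)/N)$ for all $y\in O_b$ and $z\in H$. The
space $H^n/\Ga$ has finite covering dimension $D$. So there are finitely many
invariant continuous functions $\chi_i:Y\to[0,1]$, with $\chi_i$ supported in some
$O_{b_i}$, such that $\sum\chi_i=1$ on the support of $\xi$ and at most $D+1$ of
them are non-zero at any point. For $j=1,\dots,N$ let $u_{ij}$ be the word given by
the claim for
\[B=\{\chi_i\ge j/N\},\qquad C=\{\chi_i\le(j-1)/N\}.\]
Set
\[u_i:=\prod_{j=1}^N\Xi_{b_i}(u_{ij}),\qquad u:=\prod_iu_i\in F''.\]
Where $\chi_i=0$, the word $u_i$ is uniformly as close to $1$ as we wish if
$\delta$ is small. Where $\chi_i>0$, it is within $1/N$ of $\exp(\chi_i'\xi)$, with
$\chi_i':=N\inv\sum_j\beta(u_{ij})$. We have
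$|\chi_i'-\chi_i|\le1/N+\delta/c$. At any point at most $D+1$ factors are of the
second kind, and $\prod_i\exp(\chi_i\xi)=\exp\xi$. Taking first $N$ large and then
$\delta$ small proves the proposition.
\end{proof}

\section{Bordism and disjunction}
\label{sec:bordism}

Fix a system and a pair $(H,\tau)$. Let $\ti H$ be the universal cover of $H$. A
word $w\in F'$ has a canonical lift $\ti w:H^n\to\ti H$, obtained by evaluating it
on arbitrary lifts of $\tau$ and $y$. We consider two situations.
\begin{description}
\item[(A)] $k\ge1$ and $\tau$ is not toral. A {\em solution} is a point $y\in H^n$
at which all relators equal $1$.
\item[(B)] $k\ge2$ and $m=0$. A {\em solution} is a point $y\in H^n$ at which all
relators equal $1$ and some $\ti w_i(y)\ne1$.
\end{description}
Set $Q:=\ti H^k\times H^s$ and consider the $\Ga$-equivariant map
\[f:=(\ti w_1,\dots,\ti w_k,v_1,\dots,v_s):H^n\to Q.\]
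The set of solutions is $f\inv P$, where $P$ is the centre $Z(Q)$ in case (A) and
$Z(Q)\setminus\{1\}$ in case (B).

If $M$ is divisible by $|\pi_1H|$, then $y\mapsto y^M$ has a canonical lift
$\pi_M:H\to\ti H$. Set
\[f_l:=f\times(\pi_M)^l:H^{n+l}\to Q\times\ti H^l,\qquad
P_l:=P\times Z(\ti H)^l.\]
Then $f_l\inv P_l$ is the set of solutions of the system obtained by adding $l$
generators together with their $M$'th powers as relators. Let
$U_l\subset H^{n+l}$ be the corresponding set of points with dense image.

\begin{prop}\label{prop:remove}
Suppose all solutions lie in $U$. Then for suitable $M$ and $l$ there is a
$\Ga$-equivariant homotopy, with compact support in $U_l$, from $f_l$ to a map whose
image is disjoint from $P_l$.
\end{prop}

We first define the obstruction. Since $\Ga$ acts freely on $U$, we can make $f$
transverse to $P$ by an equivariant homotopy with compact support in $U$. We keep
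the name $f$ for the perturbed map. Then $Z:=f\inv(P)/\Ga$ is a closed manifold.
Left translations identify its stable tangent bundle with the bundle associated to
the virtual representation
\[\vartheta:=\fh^n-\Lie Q-\Lie\Ga.\]
Let $d:=\dim\vartheta$. We may assume $d\ge0$, since otherwise $Z$ is empty. Note
that $\vartheta$ does not change when $f$ is replaced by $f_l$.

For a subset $S\subset Q$ let $E(S)$ be the space of pairs consisting of a point
$y\in H^n$ and a path in $Q$ from $f(y)$ to $S$. Set $E:=E(P)$, and let $E_\Ga$ be
the Borel construction. Constant paths give a map $Z\to E_\Ga$. Thus $Z$ defines a
class $[Z]$ in the bordism group of closed $d$-manifolds over $E_\Ga$ whose tangent
bundle is stably identified with $\vartheta$. By the Pontryagin--Thom theorem this
group is $\pi_0$ of the Thom spectrum $(E_\Ga)^{-\vartheta}$.

\begin{lemma}\label{lemma:torsion}
The class $[Z]$ has finite order.
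\end{lemma}

\begin{proof}
In this proof (co)homology has rational coefficients. Rationally the bordism group
is the $d$'th homology of $E_\Ga$, twisted by the orientation character of
$\vartheta$. Let $A$ be a maximal torus of $\Ga^0$, which is the identity component
of the centralizer of $\tau$ in $H$. Cap the fundamental class of $f\inv(P)/A$ with
the Euler class of $\Lie\Ga/\Lie A$ and push it forward to $Z$. The result is a
non-zero multiple of the fundamental class of $Z$. So it suffices to prove that,
for each $p\in P$,
\begin{equation}\label{eqn:vanish}
[f\inv(p)/A]=0\quad\text{in }H^A_*(E(p)).
\end{equation}
We will place a point near $p$ on an invariant $3$-sphere $R\subset Q$ such that
$A$ has finite stabilizers on $f\inv R$.

Let $\ti A\subset\ti H$ be the torus covering $A$, and $T\supset\ti A$ a maximal
torus. Choose a root subgroup $\Si\approx\SU2$ of $\ti H$ with respect to $T$, and
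embed it in $Q$, as follows. In case (A) the centralizer of $A$ in $H$ is connected
and contains $\tau$, so it is not a torus. We can therefore choose $\Si$ to commute
with $\ti A$, and we put it in the first factor of $Q$. In case (B) we take any root
subgroup and put it in the second factor. For $g\in\ti A$, regarded as an element
of the first factor, set
\[p':=pg,\qquad R:=p'\Si.\]
Then $R$ is $A$-invariant, and $A$ fixes both $p'$ and its antipode $p''\in R$.

Suppose $y\in H^n$ is fixed by a circle $S\subset A$. Let $L$ be the subgroup of
$\ti H$ fixed by $S$. It is connected and contains $T$, so only finitely many such
$L$ occur. Since $y\notin U$, the first component of $f(y)$ is $\ti w_1(y)$, which
lies in $[L,L]$. The homomorphism $\ti A\to L/[L,L]$ is non-trivial, because the
circle covering $S$ is central in $L$. In case (A) we also have $\Si\subset[L,L]$.
Hence, for $g$ outside a nowhere dense subset of $\ti A$, the projection of $R$ to
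the first factor misses all the groups $[L,L]$. For such $g$ the stabilizers on
$f\inv R$ are finite. If $g$ is also close to $1$, then $f\inv(p')$ is equivariantly
isotopic to $f\inv(p)$ within $U$. It is then enough to prove \eqref{eqn:vanish}
for $p'$.

The end-point map $E(R)\to R$ is an equivariant fibration. Consider the Gysin map
\begin{equation}\label{eqn:gysin}
H^A_{j+3}(E(R))\to H^A_{j+3}\big(E(R),E(R\setminus p')\big)\approx H^A_j(E(p')).
\end{equation}
Its image contains $[f\inv(p')/A]$. Indeed, let $O$ be the preimage under $f$ of a
small invariant tubular neighbourhood of $R$. Radial paths give an equivariant map
$O\to E(R)$. The quotient $O/A$ is an oriented orbifold, and the Thom class of $R$
in $Q$ pulls back to a compactly supported class on it. The Poincar\'e dual of that
class gives an element of $H^A_*(E(R))$. The map \eqref{eqn:gysin} is the cap
product with the Thom class of $p'$ in $R$. The product of the two Thom classes is
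the Thom class of $p'$ in $Q$, whose pull-back is dual to $f\inv(p')/A$.

It remains to show that \eqref{eqn:gysin} is zero. For each of the spaces $\ti H$,
$R$, $H^n$ the map $H^3_A\to H^3$ is an isomorphism, since there is a fixed point
and $b_1=b_2=0$. Let $x$ generate $H_A^3(\ti H)$, where $\ti H$ is the factor of $Q$
containing $\Si$. The Cartan $3$-form restricts to a volume form on $\Si$, so $x$
restricts to a generator of $H^3_A(R)$. The underlying class in $H^3(\ti H)$ is
primitive, and the relator belonging to this factor lies in $F'$. Hence $f^*x=0$.
Consequently the map $H^3_A(R)\to H^3_A(E(R))$ is zero.

Now $E(p'')_A\to E(R)_A$ is a homotopy pull-back of $\{p''\}_A\to R_A$, so its
homotopy fibre is $\Omega S^3$. The cohomology of $\Omega S^3$ is a polynomial ring
on a class of degree $2$. The transgression of that class comes from $H^3_A(R)$, so
it vanishes. By the Leray--Hirsch theorem $H_A^*(E(R))\to H_A^*(E(p''))$ is
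injective, and the dual map in homology is surjective. As
$E(p'')\subset E(R\setminus p')$, the map \eqref{eqn:gysin} is zero.
\end{proof}

\begin{lemma}\label{lemma:kill}
For a suitable $M$ and all large $l$, the bordism class associated to $(f_l,P_l)$
is zero.
\end{lemma}

\begin{proof}
Let $N[Z]=0$ with $N\ge1$, and set $M:=N^2|\pi_1H|$. The $M$'th power map of $H$
has degree $M^{\text{rank}\,H}$, so the degree of $\pi_M$ is divisible by $N^2$.
Let $E'$ be the homotopy fibre of $\pi_M$ over $Z(\ti H)$. It has one component for
each central element, because $\ti H$ is simply connected. The Pontryagin--Thom
construction for $\pi_M$, using an embedding of $H$ in a representation of $\Ga$,
gives an equivariant stable map
\[e:S^0\to E'_+.\]
Non-equivariantly, $e$ is the element of $\pi_0^s(E'_+)=H_0(E')$ with coefficient
$\deg\pi_M$ on each component. In particular it is divisible by $N^2$.

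The homotopy fibre of $f_l$ over $P_l$ is $E\times(E')^l$. The Pontryagin--Thom
construction takes products to smash products. Hence the class of $f_l$ is obtained
from $[Z]$ by smashing $l$ times with $e$, fibrewise over $B\Ga$.

Choose a CW model of $E_\Ga$. Let $\mathbb T_l^j$ be the Thom spectrum of
$-\vartheta$ over the part of $(E\times(E')^l)_\Ga$ that lies over the
$j$-skeleton. Then $e$ induces compatible maps
$\mathbb T_l^j\to\mathbb T_{l+1}^j$. The principal $\Ga$-bundle is trivial over each
cell, so the induced map
\[\mathbb T_l^j/\mathbb T_l^{j-1}\to\mathbb T_{l+1}^j/\mathbb T_{l+1}^{j-1}\]
is the smash product of an identity map with the non-equivariant map $e$. It is
therefore zero on homotopy groups with $\z/N$ coefficients, since these groups are
annihilated by $N^2$.

As $N[Z]=0$, the class $[Z]$ is the Bockstein of an element coming from
$\pi_1(\mathbb T_0^j;\z/N)$ for some $j$. By what we have just seen, each
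application of $e$ allows us to lower $j$ by one. After $j+1$ applications the
element is zero, and so is its Bockstein.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:remove}]
What remains is the disjunction theorem of Hatcher--Quinn \cite{HQ}; see also
\cite{KW}. We give the argument, since we need a version for sections with compact
support in $U_l$. Take $l$ large and drop it from the notation. The number $d$ is
fixed, whereas $n$ and $q:=\dim Q$ are as large as we please.

Let $V$ be a null-bordism of $Z$. Its map to $E_\Ga$ amounts to a principal
$\Ga$-bundle $\ti V\to V$ and an equivariant map $\ti V\to E$. The complement of
$U$ in $H^n$ is covered by the images of the conjugation maps $H\times K^n\to H^n$,
where $K$ runs through the countably many conjugacy classes of proper closed
subgroups. These images have codimension at least $n-\dim H>d+1$. By general
position we may assume that $\ti V\to H^n$ takes values in $U$.

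Set $B:=U/\Ga$. Let $\mathcal Q$, $\mathcal P$, $\mathfrak q$ be the bundles over
$B$ associated to $Q$, $P$, $\Lie Q$, and let $s$ be the section of $\mathcal Q$
defined by $f$. The null-bordism provides
\begin{itemize}
\item a map $V\to B$ extending the inclusion of $Z=s\inv\mathcal P$, which we may
take to be an embedding;
\item a vertical homotopy, constant on $Z$, from $s|_V$ to a section of
$\mathcal P$;
\item a stable isomorphism $TV\oplus\mathfrak q\approx TB|_V\oplus\R$ extending the
one defined along $Z$ by the derivative of $s$.
\end{itemize}

Choose $h:V\to[0,\infty)$ vanishing precisely on $Z$, and transversely there. Let
$V'\subset B\times[0,\infty)$ be the graph of $h$, and let $D$ be the region of
$V\times[0,\infty)$ on and below it. The normal bundle of $V'$ has rank $q>d+2$. So
the stable isomorphism is realized by an isomorphism of this bundle with
$\mathfrak q$ extending the given one over $Z$. Using the exponential map of $Q$, we
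extend $s$ from $B\times0$ to a section $S$ over the union of $B\times0$ and a closed
tubular neighbourhood of $V'$, with $S\inv\mathcal P=V'$. The vertical homotopy
allows us to extend $S$ over $D$. Since $\dim D=d+2<q$, this can be done without
further intersections with $\mathcal P$. Then $S$ extends to a neighbourhood of
$(B\times0)\cup D$, still with $S\inv\mathcal P=V'$.

Choose a compactly supported continuous function $h'\ge0$ on $B$ such that $h'>h$
on $V$ and the region below the graph of $h'$ lies in that neighbourhood. Then
$x\mapsto S(x,rh'(x))$, $0\le r\le1$, is a compactly supported homotopy from $s$ to
a section which avoids $\mathcal P$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof-main}

Conditions (i)--(iii) depend only on the similarity class, and each of them is
sufficient by Lemma~\ref{lemma:easy} and Theorem~\ref{thm:exist}. If none of them
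holds, then we are in one of the following cases:
\begin{description}
\item[(A)] $b_2(X)\ge1$ and $t$ is not toral;
\item[(B)] $b_2(X)\ge2$ and $\varpi$ is non-zero on $H_2(X)$;
\item[(C)] $b_2(X)=1$, $\la\varpi,\si\ra\ne0$, and \eqref{eqn:cup} fails.
\end{description}
We construct $(X',\ga')$ with the same $H_1(\cdot\,;\q)$, $H_2$, $\mu$, and
$\bar\ga_i$ as $(X,\ga)$. In case (A) no homomorphism $\phi:\pi_1(X')\to G$ will
take $\ga'$ to $t$. In cases (B) and (C), $o(\phi)$ will vanish on $H_2(X')$ for
every such $\phi$. This suffices, because the universal coefficient theorem provides
a torsion class $\varpi'$ with the same values on $H_2$ as $\varpi$.

\medskip
{\em Case (C).} The failure of \eqref{eqn:cup} means that
$\mu(\si)=\sum_{i=1}^m\bar\ga_i\wedge\alpha_i$ for some
$\alpha_i\in H_1(X;\q)$. Choose $M\ge1$ such that all $t_i^M$ are very close to
$1$. Extend the $\bar\ga_i$ to a basis $g_1,\dots,g_r$ of $H_1(X;\q)$. Choose
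$N\ge1$ such that all $\alpha_i/M$ lie in the lattice spanned by the $g_j/N$.
Identify this lattice with the abelianization of the free group on
$x_1,\dots,x_r$, so that $\bar x_j=g_j/N$, and choose words $a_i$ with
$\bar a_i=\alpha_i/M$. Let $X'$ be the complex with the single relator
\[w:=\prod_{i=1}^m[x_i^{NM},a_i],\]
and set $\ga_i':=x_i^N$. Then $\bar\ga_i'=\bar\ga_i$ and $\lambda(w)=\mu(\si)$. If
$\phi(\ga_i')=t_i$ for all $i$, then the value of $w$ in $\ti G$ is close to $1$,
whatever the values of the $a_i$. It lies in the discrete group $\pi_1G$, so it
equals $1$.

\medskip
{\em Cases (A) and (B).} Represent $(X,\ga)$ by a system. We modify it by two kinds
of moves:
\begin{itemize}
\item adjoining an $M$'th root of an element $u\in F$, that is, a new generator $y$
and a relator $y^Mu\inv$;
\item multiplying relators by elements of $F''$.
\end{itemize}
By Section~\ref{sec:pres}, both moves preserve $H_1(\cdot\,;\q)$, $H_2$, $\mu$, and
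the $\bar\ga_i$. In case (B) we from now on count the $c_i$ among the variables
$y_j$, so that $m=0$.

We define a list $\mathcal L$ of pairs, up to isomorphism. In case (B) it consists
of the groups $\Int\fh$ of inner automorphisms of the simple subalgebras
$\fh\subset\fg$. In case (A) we consider the simple subalgebras $\fh$ which each
$\Ad t_i$ preserves and on which it acts by an inner automorphism. We include
$(\Int\fh,\Ad t|_\fh)$ whenever this tuple is not toral.

The list is finite. Indeed, the simple subalgebras form finitely many $G$-orbits.
In each orbit the subalgebras preserved by all $t_i$ form a compact submanifold.
The orbits of the centralizer of $t$ are open in this submanifold, as one sees by
taking invariants in the tangent spaces. Hence they are finite in number.

If $L$ is a compact, connected Lie group, then $L/Z(L)$ is the product of the
groups $\Int\fh$, where $\fh$ runs through the simple ideals of $\Lie L$. Call these
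the simple quotients of $L$. A tuple in $L$ is toral if its image in each simple
quotient is toral. Likewise, a value of a word $w\in F'$ in the universal cover of
$L$ is trivial if it is trivial in the universal cover of each simple quotient.
Taking $L=G$, we see that it suffices to reach a system without solutions, in the
sense of Section~\ref{sec:bordism}, for any pair in $\mathcal L$.

Order $\mathcal L$ by increasing dimension, and suppose the system has no solutions
for the pairs preceding $(H,\tau)$. This property is preserved when roots are
adjoined, because a solution of the new system restricts to one of the old. Adjoin
an $M$'th root of every generator, including the $c_i$, with $M$ as in
Lemma~\ref{lemma:jordan}. We claim that all solutions for $(H,\tau)$ now lie in
$U$. Otherwise the old generators would take values in a proper, closed, connected
subgroup $L\subset H$. By the previous paragraph the old system would have a
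solution in a simple quotient of $L$. The corresponding pair belongs to
$\mathcal L$ and has smaller dimension, a contradiction.

Now apply Proposition~\ref{prop:remove}, adjoining the required $l$ roots of the
identity. Subdividing the homotopy, we write its final map as
\[f_l\cdot\exp\xi_1\cdots\exp\xi_J,\]
where the $\xi_j$ are $\Ga$-equivariant maps into the Lie algebra of
$Q\times\ti H^l$ with compact support in $U_l$. Apply
Proposition~\ref{prop:approx} to each component of each $\xi_j$, with the preceding
pairs as the $(H_j,\tau_j)$. Multiply each relator on the right by the resulting
words. The map defined by the new system is then uniformly close to the final map of
the homotopy, and for the preceding pairs it is uniformly close to the old map.

For the components with values in a universal cover, this closeness holds a priori
only up to a central factor, which is constant because the domain is connected. In
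case (A) such a factor is irrelevant, since the target set is the whole centre. In
case (B) it equals $1$, as one sees by evaluating at $y=(1,\dots,1)$.

By compactness, avoiding a finite set is an open condition on these maps. For close
enough approximations the new system therefore has no solutions for $(H,\tau)$ or
for any preceding pair. This completes the induction and the proof of
Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:twelve}}
\label{sec:proof-twelve}

We use the following classical facts. The commutator map of $S^3=\SU2$ factors
through a generator $\alpha$ of $\pi_6(S^3)=\z/12$ (see \cite{James,Puettmann}). The
stabilization map $\pi_i(S^3)\to\pi^s_{i-3}$ is bijective for $i\le5$, and for
$i=6$ it is an injection into $\pi_3^s=\z/24$ \cite{Toda}. Stably, $\SO3$ splits as
$\R P^2\vee S^3$, and the identity map of $\R P^2$ has order $4$.

\medskip
{\em Part (i).} Represent the marked complex by a system with $N:=m+n$ generators.
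The words $w_1,v_j,c_i$ define a map
\[f:\SU2^N\to\SU2^{N-1},\]
and by \eqref{eqn:lifted} it suffices to show that $f$ is surjective. Frame both
manifolds by left translation. A regular fibre of $f$ then represents a class
$[f]\in\pi_3^s$. This class depends only on the homotopy class of $f$, and it
vanishes if $f$ is not surjective.

The group $\SO3$ acts freely on the fibre over $(-1,1,\dots,1)$, since $w_1=1$ on
commuting tuples. After a small equivariant perturbation this fibre is regular and
consists of finitely many orbits. Fr\o yshov
\cite[Sections 4 and 7]{Froyshov} proved that their number, counted with sign, is
$\pm\ka$.

Along an orbit $\SO3\cdot y$, the infinitesimal action and the derivative of $f$
form an equivariant exact sequence
\[0\to\fg\to\fg^N\to\fg^{N-1}\to0,\qquad\fg=\mathfrak{su}(2).\]
An equivariant splitting gives an isomorphism $\fg\oplus\fg^{N-1}\to\fg^N$, which at
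$h\cdot y$ has the form $\Ad(h)\,B\,\Ad(h)\inv$ for a fixed matrix $B$. Up to an
overall convention, the sign of the orbit is that of $\det B$. We can deform $B$
through invertible matrices to $(\pm1)\oplus1$, which commutes with $\Ad h$. So the
orbit contributes $\pm\theta$ according to its sign, where $\theta$ is the class of
$\SO3$ with its right invariant framing. Thus
\begin{equation}\label{eqn:framed}
[f]=\pm\ka\theta.
\end{equation}
For the commutator map of $\SU2$ we have $\ka=1$, and $[f]$ is the stable class of
$\pm\alpha$. Hence $\theta$ has order $12$, which proves (i).

\medskip
{\em Part (ii).} Let $w$ lie in the commutator subgroup of the free group on $a,b$,
and write $\lambda(w)=\ka(w)\,\bar a\wedge\bar b$. Set $Y:=\SO3\times\SO3$. The
integers $\ka(w)$ for which $\ti w:Y\to S^3$ is null-homotopic form a subgroup
$\mathcal K\subset\z$. By \eqref{eqn:framed} we have $\mathcal K\subset12\z$. We
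show that equality holds.

Let $q:Y\to S^6$ collapse the $5$-skeleton, and set $x:=[a,b]$, $x':=[a^2,b^2]$.
Squaring lifts to a map $\SO3\to S^3$ of degree $1$, so $\ti x'$ is homotopic to
$(\pm\alpha)\circ q$. As $\ka(x')=4$, we get $48\in\mathcal K$.

Let $s(w)$ be the class of $\ti w$ in the reduced stable cohomotopy of $Y$. Stably,
the multiplication of $S^3$ is the sum of the two projections and a map which
factors through $S^3\wedge S^3$. For two words $w,w'$ as above the map
$\ti w\wedge\ti w':Y\to S^6$ has degree zero, because $\ti w$ vanishes on rational
cohomology in degree $3$. Hence $s(ww')=s(w)+s(w')$.

We claim that $\ti w$ is null-homotopic if $s(w)=0$. The homotopy fibre of
$S^3\to\Omega^\infty\Sigma^\infty S^3$ is $4$-connected, and its $\pi_5$ maps to zero
in $\pi_5(S^3)$. So a stably trivial map $Y\to S^3$ is null-homotopic on the
$5$-skeleton, and it has the form $\alpha'\circ q$ with $\alpha'\in\pi_6(S^3)$.
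Since $q$ has a stable section, $\alpha'$ is stably trivial, and hence zero.

The map $\ti x$ factors through $\SO3\wedge\SO3$. Stably this is the wedge sum of
$S^6$ and a spectrum whose identity map is annihilated by $4$. Therefore
$4s(x)\in4q^*\pi_3^s$. Since $s(x')$ generates $2q^*\pi_3^s$, there is an even
integer $j$ with $s(x^4(x')^{-j})=0$. Thus $\mathcal K$ contains $4-4j$, which is not
divisible by $8$. Together with $48\z\subset\mathcal K\subset12\z$ this gives
$\mathcal K=12\z$.

Given a positive multiple $\ka$ of $12$, choose $w$ with $\ka(w)=\ka$ and $\ti w$
null-homotopic. Consider the pair $(\SO3,t)$ and the free group $F$ on
$c_1,\dots,c_m,a,b$. Here $\Ga$ is trivial and $U=Y$. The map $w:Y\to\SO3$ is
homotopic to a constant $g\ne1$, so $w\cdot\exp\xi_1\cdots\exp\xi_J=g$ for suitable
continuous maps $\xi_j$. By Proposition~\ref{prop:approx} there is a word
$u\in F''$ such that $wu$ does not take the value $1$ on $Y$. The complex with the
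single relator $wu$, marked by the $c_i$ and any class $\varpi$, has $b_2=1$,
$b_1=m+2$, and invariant $\ka$. No representation of its fundamental group takes
each $c_i$ to $t_i$.\qed

\end{document}
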